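\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\AGL}{\mathrm{AGL}}

\begin{document}

\title{A short proof of the Devillers--Praeger bound for flag-transitive imprimitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devillers and Praeger, making explicit a 1987 theorem of Davies, showed that a flag-transitive point-imprimitive $2$-$(v,k,\la)$ design satisfies $k\leq 2\la^2(\la-1)$ and $v\leq(2\la^2(\la-1)-2)^2$. We give a short proof of both bounds. One congruence shows that only three parameter sets could violate them, and one Sylow argument, completed by a classical theorem of Jordan, excludes all three. No classification of groups or designs is used, and no computer.
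\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,\la)$ design} $\D$ consists of $v$ \emph{points} together with a set of $k$-sets of points, called \emph{blocks}, such that any two points lie in exactly $\la$ common blocks. It is \emph{nontrivial} when $2<k<v$. A \emph{flag} is an incident point-block pair. Let $G$ be a group of \emph{automorphisms} of $\D$, that is, of permutations of the points that take blocks to blocks. We call $G$ \emph{flag-transitive} if it has a single orbit on flags. We call it \emph{point-imprimitive} if it preserves a \emph{nontrivial} partition of the points, meaning one with at least two parts, not all of them singletons.

By a theorem of Higman and McLaughlin \cite{HM} from 1961, a group with both properties can exist only when $\la\geq2$. Davies \cite{Dav} showed in 1987 that each value of $\la$ allows only finitely many such designs, and Cameron and Praeger \cite[Proposition 4.1]{CP} obtained the inequality $v\leq(k-2)^2$. Explicit bounds in terms of $\la$ alone were found by Devillers and Praeger \cite[Theorem 1]{DP}. Their theorem, which is the starting point of the later work in \cite{DP2,Mon}, is the subject of this paper.

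\begin{theorem}\label{main}
If a nontrivial $2$-$(v,k,\la)$ design has a group of automorphisms that is flag-transitive and point-imprimitive, then
\[
k\leq 2\la^2(\la-1)\qquad\text{and}\qquad v\leq\left(2\la^2(\la-1)-2\right)^2.
\]
\end{theorem}

The proof in \cite{DP}, the only one we know of, first shows that $k$ divides a certain polynomial in the parameters, and then determines the two largest values of that polynomial on the integer points of a region. The values $\la=3,4$ are treated by listing all feasible parameter sets. One set with $\la=5$ is excluded using the list of primitive groups of degree $111$. For $\la=2$ the proof quotes the classification of Devillers, Liang, Praeger and Xia \cite{DLPX}, which depends on the lists of $2$-transitive groups of degrees $10$ and $22$ and on facts about them verified in Magma.

Two observations replace these steps. The first is that the \emph{quotient} in the divisibility condition satisfies a congruence (Lemma~\ref{par}(iv)). This reduces the theorem in a few lines to three parameter sets, two with $\la=2$ and one with $\la=5$. The second is that these three sets have a common shape, so that they can be excluded together without identifying the group induced on a part. Apart from Fisher's inequality and elementary group theory, we quote only Jordan's Theorem~\ref{jordan} below.

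Several ingredients come from earlier work, and we prove them again here. The parameter $x$, parts (i)--(iii) of Lemma~\ref{par} and the divisibility in part (iv) are in \cite[Lemma 5]{DP}. For $\la=2$, the observation that the parts have size $2p$ with $p\in\{5,11\}$ is in \cite[Section 3]{DLPX}, as is the use of Jordan's theorem when the group is faithful on the parts. The Frattini argument is applied to the kernel of the action on parts in \cite[Section 2]{DP2}, together with the fact that an element of prime order greater than $\la$ fixes every block through two of its fixed points. There the Sylow subgroup belongs to a prime not dividing the size of a part, whereas our prime divides it.

Section~\ref{prelim} contains the counting arguments and the statement of Jordan's theorem. In Section~\ref{sec:main} we find the three parameter sets and exclude them.

\section{Preliminary results on designs and groups}\label{prelim}

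We write $b$ for the number of blocks of a design and $r$ for the number of blocks through a point. The following facts are standard. The first two are double counts and the third is Fisher's inequality \cite[1.3.8]{Dem}.

\begin{lemma}\label{basic}
In a nontrivial $2$-$(v,k,\la)$ design, $r(k-1)=\la(v-1)$, $bk=vr$ and $r\geq k$.
\end{lemma}

The next lemma contains all the arithmetic that we need.

\begin{lemma}\label{par}
Let $G$ be flag-transitive on a nontrivial $2$-$(v,k,\la)$ design, and suppose that $G$ preserves a nontrivial partition $\CC$ of the points with $d$ parts of size $c$. Then there is an integer $\ell$ such that every block meets every part in $0$ or $\ell$ points. The integers
\[
y=\ell-1\qquad\text{and}\qquad x=k-1-dy
\]
are positive, and they have the following properties:
\begin{enumerate}[\rm(i)]
\item $ry=\la(c-1)$ and $rx=\la(d-1)$;
\item $cx=k-y-1$ and $dy=k-x-1$;
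\item $xy\leq\la-1$;
\item there is a positive integer $s$ such that
\[
ks=\la(x+1)(y+1)(x+y+1)\qquad\text{and}\qquad s\equiv\la(x+1)(y+1)\pmod{xy}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is flag-transitive, it is transitive on the pairs consisting of a block and a part that it meets. This gives the constant $\ell$. Fix a point $\alpha$ in a part $\Delta$. Counting the pairs $(\beta,B)$, where $\beta\in\Delta\setminus\{\alpha\}$ and $B$ is a block through $\alpha$ and $\beta$, gives $ry=\la(c-1)$. Subtracting $d$ times this from $r(k-1)=\la(cd-1)$ gives $rx=\la(d-1)$. Thus (i) holds, and $x,y$ are positive because $c,d\geq2$.

The second equation in (ii) is the definition of $x$. By (i) we have $x(c-1)=y(d-1)$, so $cx=x+dy-y=k-y-1$. Now (i) and (ii) yield
\begin{equation}\label{eq:rv}
rxy=\la(k-x-y-1)\qquad\text{and}\qquad vxy=(k-x-1)(k-y-1).
\end{equation}
The first of these shows that $rxy<\la k\leq\la r$, which is (iii).

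Since $k$ divides $vr$, the second equation in \eqref{eq:rv} gives
\[
r(x+1)(y+1)\equiv vrxy\equiv0\pmod k.
\]
Write $r(x+1)(y+1)=nk$. Multiplying the first equation in \eqref{eq:rv} by $(x+1)(y+1)$, we get
\[
nkxy=\la(x+1)(y+1)(k-x-y-1).
\]
Hence $s=\la(x+1)(y+1)-nxy$ satisfies the equation in (iv). It is therefore positive, and it visibly satisfies the congruence.
\end{proof}

We also need the following classical theorem of Jordan. The case of one cycle is \cite[Theorem 13.9]{Wie}. The case of two cycles is contained in \cite[Theorem 13.10]{Wie}; see also \cite{Man}.

\begin{theorem}[Jordan]\label{jordan}
Suppose that a primitive permutation group of degree $d$ contains an element of prime order $p\geq5$ with at most two cycles of length $p$ and at least four fixed points. Then the group contains $\Alt_d$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We first find the parameters of a possible counterexample.

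\begin{proposition}\label{three}
In the situation of Lemma~$\ref{par}$, suppose that $k>2\la^2(\la-1)$. Then $\la,v,k,r,b,c,d,\ell$ are given by a line of Table~$\ref{tab}$.
\end{proposition}

\begin{table}[ht]
\centering
\caption{\label{tab}The three parameter sets, and two primes $p,q$ for each}
\smallskip
\begin{tabular}{|cccccccc|cc|}
\hline
$\la$&$v$&$k$&$r$&$b$&$c$&$d$&$\ell$&$p$&$q$\\
\hline
$2$&$100$&$12$&$18$&$150$&$10$&$10$&$2$&$5$&$3$\\
$2$&$484$&$24$&$42$&$847$&$22$&$22$&$2$&$11$&$7$\\
$5$&$12321$&$225$&$275$&$15059$&$111$&$111$&$3$&$37$&$11$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
From $(x-1)(y-1)\geq0$ we get $x+y\leq xy+1$, so Lemma~\ref{par}(iv) gives
\[
ks\leq2\la(xy+1)(xy+2).
\]
If $xy\leq\la-2$, the right side is at most $2\la^2(\la-1)$, contrary to assumption. So $xy=\la-1$, by Lemma~\ref{par}(iii).

If $\la=2$, then $x=y=1$ and $ks=24$. As $k>8$, we have $k=12$ or $24$.

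If $\la\geq3$, then $ks\leq2\la^2(\la+1)\leq4\la^2(\la-1)<2k$, so $s=1$. Since $\la\equiv1\pmod{xy}$, the congruence in Lemma~\ref{par}(iv) says that $xy$ divides $x+y$. Thus $x$ and $y$ divide each other, so $x=y$ and $x$ divides $2$. As $xy=\la-1\geq2$, we have $x=y=2$, whence $\la=5$ and $k=225$.

In each case the other parameters are determined by Lemmas~\ref{basic} and~\ref{par}(i),(ii).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $G$ be the group. Among the nontrivial $G$-invariant partitions choose one, $\CC$, with the fewest parts, so that the group $D$ induced by $G$ on $\CC$ is primitive. Let $K$ be the kernel of this action, and use the notation of Lemma~\ref{par}. By \eqref{eq:rv} we have $v\leq(k-2)^2$, so it suffices to prove the bound on $k$.

Suppose that this bound fails. Then the parameters appear in Table~\ref{tab}, and in every line the primes $p$ and $q$ satisfy
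\[
c=d=\ell p,\qquad \ell\leq3<p,\qquad \ell\leq\la<q,\qquad q\mid r,\qquad q\nmid p(p-1).
\]
In particular $q$ divides neither $c$ nor $d$. Also, since $q>\la$, a $q$-subgroup of $G$ that fixes two points fixes each of the $\la$ blocks through them.

\medskip\noindent
\emph{Claim $1$: $q$ divides $|D|$.}

\smallskip\noindent
\emph{Proof of claim:} Let $\alpha$ be a point and $Q$ a Sylow $q$-subgroup of $G_\alpha$. The $r$ blocks through $\alpha$ form a $G_\alpha$-orbit and $q\mid r$, so $Q$ fixes none of them. Hence $Q$ fixes no point other than $\alpha$. Since $q\nmid c$, it follows that $Q$ fixes no part other than the one containing $\alpha$. So $Q$ acts nontrivially on $\CC$, proving the claim.

\medskip\noindent
\emph{Claim $2$: $p$ does not divide $|K|$.}

\smallskip\noindent
\emph{Proof of claim:} Suppose that $K$ has a nontrivial Sylow $p$-subgroup $P$. As $K$ is normal in $G$, its orbits on points have a common length. This length divides $c=\ell p$ and is at least $p>\ell$, so it is a multiple of $p$. Therefore $P$ fixes no point. Since $c<p^2$, every part is a union of $\ell$ orbits of $P$, each of length $p$.

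By the Frattini argument $G=KN_G(P)$, so by Claim 1 there is an element $g\in N_G(P)$ of order $q$. It fixes some part $\Delta$, because $q\nmid d$, and it fixes each of the $\ell$ orbits of $P$ in $\Delta$, because $\ell<q$. On each of these orbits $g$ normalises the group of order $p$ induced by $P$. The normaliser of such a group in $\Sym_p$ has order $p(p-1)$, which is prime to $q$. Hence $g$ fixes $\Delta$ pointwise. As $\ell\geq2$, it follows that $g$ fixes every block meeting $\Delta$.

Now let $\gamma$ be a point outside $\Delta$. Each of the $c$ points of $\Delta$ lies in $\la$ blocks with $\gamma$, so exactly $\la c/\ell=\la p$ blocks through $\gamma$ meet $\Delta$. All of them contain $\gamma^g$. Since two distinct points lie in only $\la$ blocks, $\gamma^g=\gamma$. Thus $g=1$, a contradiction which proves the claim.

\medskip
The order of $G$ is divisible by $v=\ell^2p^2$, so $p^2$ divides $|D|$ by Claim 2. The stabiliser in $D$ of a part has index $\ell p$, and so contains an element of order $p$. This element has at most $\ell-1\leq2$ cycles of length $p$ on $\CC$, and it fixes at least $p\geq5$ parts. By Theorem~\ref{jordan}, $D$ contains $\Alt_d$.

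Each block meets exactly $m=k/\ell$ parts, and $\Alt_d$ is transitive on the $m$-subsets of $\CC$. Hence every $m$-subset of $\CC$ is the set of parts met by some block, and $b\geq\binom dm$. But in each line of Table~\ref{tab} we have $4\leq m\leq d-4$, $b<2d^2$ and $d\geq10$, so
\[
\binom dm\geq\binom d4>2d^2>b.
\]
This contradiction completes the proof.
\end{proof}

\begin{remark}
The two-cycle case of Theorem~\ref{jordan} enters only for the last line of Table~\ref{tab}, and even there the familiar one-cycle case can be made to suffice. For the reader who prefers this, we show directly that \emph{if $p\geq7$ is prime and $D$ is primitive on a set $\Omega$ of size $3p$, with $p^2$ dividing $|D|$, then $D$ contains a $p$-cycle.} The Sylow argument in the second paragraph below is the standard one due to Witt.

Suppose that $D$ has no $p$-cycle. A Sylow $p$-subgroup $S$ has three orbits $F_1,F_2,F_3$ of length $p$. Its kernels $R_1,R_2,R_3$ on these orbits have index $p$ and intersect pairwise trivially. So $|S|=p^2$, and $R_i$ has order $p$, has fixed set $F_i$, and is a Sylow subgroup of the stabiliser of each point of $F_i$. Fix $i$, and put $F=F_i$, $R=R_i$ and $N=N_D(R)\geq S$. Then $N$ is faithful on $\Omega\setminus F$, since a nontrivial kernel would be transitive on $F$ and would contain a $p$-cycle. On $\Omega\setminus F$ the group induced by $S$ is generated by the two cycles of a generator of $R$. Hence $N$ normalises $S$, and acts on $F$ as a subgroup of $\AGL_1(p)$.

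Let $g\in D$ fix two points $\alpha,\beta\in F$ and map $\gamma\in F$ to $\delta\in F$. Both $R$ and $R^g$ are Sylow subgroups of $D_{\alpha\beta\delta}$, so $gh\in N$ for some $h\in D_{\alpha\beta\delta}$. As $gh$ fixes $\alpha$ and $\beta$, it is trivial on $F$, and so $\gamma=\delta$. Consequently, if a conjugate of some $R_j$ fixes two points of $F$, then each of its two nontrivial orbits meets $F$ at most once, and it fixes at least $p-2$ points of $F$.

It follows that every image $F_j^g$ with $g\in D$ shares at least $p-2$ points with one of $F_1,F_2,F_3$. Since $p-4>2$, this defines an action of $D$ on $\{1,2,3\}$. Its kernel $M$ contains $S$, and so is transitive on $\Omega$ by primitivity. The mean of $|F_1\cap F_1^g|$ over $g\in M$ is therefore $p/3$, although every term is at least $p-2$. This is a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CP} P.~J. Cameron and C.~E. Praeger, Block-transitive $t$-designs I: point-imprimitive designs, \emph{Discrete Math.} 118 (1993), 33--43.

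\bibitem{Dav} H. Davies, Flag-transitivity and primitivity, \emph{Discrete Math.} 63 (1987), 91--93.

\bibitem{Dem} P. Dembowski, \emph{Finite Geometries}, Springer, 1968.

\bibitem{DLPX} A. Devillers, H. Liang, C.~E. Praeger and B. Xia, On flag-transitive $2$-$(v,k,2)$ designs, \emph{J. Combin. Theory Ser. A} 177 (2021), 105309; arXiv:2001.04728.

\bibitem{DP} A. Devillers and C.~E. Praeger, On flag-transitive imprimitive $2$-designs, \emph{J. Combin. Des.} 29 (2021), 552--574; arXiv:2007.10613.

\bibitem{DP2} A. Devillers and C.~E. Praeger, Analysing flag-transitive point-imprimitive $2$-designs, \emph{Algebr. Comb.} 6 (2023), 1041--1055; arXiv:2208.12455.

\bibitem{HM} D.~G. Higman and J.~E. McLaughlin, Geometric $ABA$-groups, \emph{Illinois J. Math.} 5 (1961), 382--397.

\bibitem{Man} W.~A. Manning, On the order of primitive groups, \emph{Trans. Amer. Math. Soc.} 10 (1909), 247--258.

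\bibitem{Mon} A. Montinaro, The Higman--McLaughlin theorem for the flag-transitive $2$-designs with $\lambda$ prime, arXiv:2504.11407.

\bibitem{Wie} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
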